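# Skolem Without Schanuel at Low Orders

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Skolem Problem asks whether a linear recurrence sequence vanishes at some non-negative index, and the Bi-Skolem Problem whether it vanishes at some integer index. Bilu, Luca, Nieuwveld, Ouaknine, Purser and Worrell reduced the first problem to the second, assuming the weak $p$-adic Schanuel Conjecture in general and unconditionally up to order 5. We remove the conjecture for all sequences of order at most 7. For non-degenerate sequences we also remove it at order 8, apart from one explicit family built from Salem numbers, and at order 9, unless all quotients of characteristic roots are units. For simple sequences in these classes, decidability therefore follows from the Skolem Conjecture alone. We obtain the same conclusions for several classes of unbounded order. The main idea is to isolate zeros at primes that divide the characteristic roots. The unconditional reduction for all sequences remains open.

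## 1 Introduction

### 1.1 The Skolem Problem

A *linear recurrence sequence* (LRS) is a rational sequence $\boldsymbol u=\langle u_n\rangle_{n\ge0}$ for which there are $c_1,\dots,c_d\in\mathbb Q$, with $c_d\ne0$, such that
$$u_{n+d}=c_1u_{n+d-1}+\dots+c_du_n\qquad(n\ge 0).\tag{1}$$
We always take $d$ minimal and call it the *order*. The *roots* of $\boldsymbol u$ are those of its characteristic polynomial $X^d-c_1X^{d-1}-\dots-c_d$. The sequence is *simple* if no root is repeated, and *non-degenerate* if no quotient of distinct roots is a root of unity.

Every LRS splits effectively into subsequences $\langle u_{an+b}\rangle$ that are zero or non-degenerate. By the Skolem–Mahler–Lech Theorem, each non-zero piece has finitely many zeros [9]. No way of computing them is known. The *Skolem Problem*, which asks whether $u_n=0$ for some $n\ge0$, is decidable up to order 4 [15, 17, 1] and open from order 5 onwards. See [3] for a survey.

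### 1.2 The Skolem Conjecture and the Bi-Skolem Problem

Equation (1) extends $\boldsymbol u$ uniquely to negative indices, giving a *linear recurrent bi-sequence* (LRBS). A non-zero non-degenerate LRBS still has finitely many zeros. The *Bi-Skolem Problem* asks whether an LRBS has a zero in $\mathbb Z$.

The *Skolem Conjecture* [16] concerns simple LRBS with values in $\mathbb Z[1/b]$. It predicts that if such a sequence has no zero, then it has no zero modulo some integer coprime to $b$. Searching in parallel for a zero and for such a modulus would then decide the Bi-Skolem Problem for simple LRBS.

This does not directly settle the Skolem Problem, because one zero at a negative index hides all others from a Bi-Skolem oracle. Bilu et al. [6] overcame this difficulty assuming the weak $p$-adic Schanuel Conjecture, and unconditionally up to order 5.

### 1.3 Main Results

We say that *Skolem reduces to Bi-Skolem on a class* of LRS if some algorithm decides the Skolem Problem for every $\boldsymbol u$ in the class, using Bi-Skolem queries only about subsequences $\langle u_{an+b}\rangle_{n\in\mathbb Z}$. Passing to such subsequences preserves simplicity and does not increase the order.

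A *Salem number of degree 6* is a real algebraic integer $\tau_1>1$ with six conjugates $\tau_1^{\pm1},\tau_2^{\pm1},\tau_3^{\pm1}$, where $|\tau_2|=|\tau_3|=1$. Call a simple LRS of order 8 *of Salem type* if, for some such number, some $N\ge1$ and some $\kappa$, the $N$-th powers of its roots are
$$\kappa\,\tau_1^{\epsilon_1}\tau_2^{\epsilon_2}\tau_3^{\epsilon_3},\qquad \epsilon_1,\epsilon_2,\epsilon_3\in\{0,1\}.\tag{2}$$

**Theorem 1.** *Unconditionally, Skolem reduces to Bi-Skolem on:*

1. *all LRS of order at most 7;*
2. *the non-degenerate LRS of order 8 that are not of Salem type;*
3. *the non-degenerate LRS of order 9 that are not simple, or that have two roots whose quotient is not an algebraic unit.*

Our second result has no restriction on the order.

**Theorem 2.** *Unconditionally, Skolem reduces to Bi-Skolem on:*

1. *the LRS with all roots in $\Gamma$, for any fixed group $\Gamma\subseteq\overline{\mathbb Q}^\times$ of finite rank;*
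2. *the LRS whose characteristic polynomial is irreducible of prime degree;*
3. *the non-degenerate LRS with $d\ge3$ and $c_1,\dots,c_d\in\mathbb Z$ for which some prime divides $c_d$ but not $\gcd(c_{d-1},c_{d-2})$.*

*Moreover, if the weak $p$-adic Schanuel Conjecture (Conjecture 6) holds for even one prime $p$, then Skolem reduces to Bi-Skolem on all LRS.*

In item 1 of Theorem 2, the algorithm uses finitely much data depending on $\Gamma$, which we do not know how to compute from $\Gamma$. All the other algorithms are explicit.

**Corollary 3.** *Assuming only the Skolem Conjecture, the Skolem Problem is decidable for the simple LRS in each of the six numbered classes above. In particular, it is then decidable for all simple LRS of order at most 7.*

The proof of Theorem 1 runs as follows. Isolating a zero $p$-adically amounts to showing that a certain polynomial in $p$-adic logarithms does not vanish. This is known if the polynomial splits into linear factors. At a prime that divides some roots more than others, only the $p$-adically dominant terms matter. If the method fails both there and at the ordinary primes, then the dominant terms have order at least 5 and the remaining terms have order at least 3. So below order 8 we are left with sequences whose root quotients are all units, and these yield to Baker's theorem. Orders 8 and 9 need a closer study of the Galois action on the roots.

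### 1.4 Related Work

To our knowledge, order 5 was the highest order at which Skolem was known to reduce to Bi-Skolem unconditionally [6], or at which decidability was known to follow from the Skolem Conjecture alone [12]. The general reduction is listed as open in [4]. That paper and [2] treat $p$-adic and simultaneous zeros under the $p$-adic Schanuel Conjecture. Luca, Ouaknine and Worrell [13] obtain decidability at all orders from a different hypothesis, a strengthening of the Cramér–Granville conjecture.

From [6] we take the recursion over residue classes, the expression of Taylor coefficients as polynomials in logarithms, the use of Brumer's theorem, and condition (T3) below. Non-Archimedean dominant roots were already used in [15, 17, 1, 12]. For at most seven roots, Lemma 14 is essentially the fact behind the decidability of reversible LRS of order at most 7, due to Lipton et al. [12]; see also Kenison [11]. We give a proof that also classifies the case of eight roots.

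## 2 Technical Background

### 2.1 Multiplicative Relations

Fix $\overline{\mathbb Q}\subseteq\mathbb C$. Let $\mathbb V$ be the quotient of $\overline{\mathbb Q}^\times$ by the roots of unity, written additively, and let $[\lambda]$ be the class of $\lambda$. Then $\mathbb V$ is a $\mathbb Q$-vector space on which $G=\mathrm{Gal}(\overline{\mathbb Q}/\mathbb Q)$ acts linearly. The linear relations among finitely many given classes are computable [14].

A finite set $\Lambda\subseteq\overline{\mathbb Q}^\times$ is *non-degenerate* if it injects into $\mathbb V$. We then identify it with its image, and write $\dim\Lambda$ for the dimension of its affine hull.

An *affine dependency* on $\Lambda$ is a family of algebraic numbers $\alpha_\lambda$ with $\sum\alpha_\lambda=0$ and $\sum\alpha_\lambda[\lambda]=0$ in $\mathbb V\otimes\overline{\mathbb Q}$. Equivalently, $\sum\alpha_\lambda\delta(\lambda)=0$ for every affine function $\delta:\mathbb V\to\mathbb R$. A non-zero dependency has at least three non-zero entries.

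We often use *Kronecker's theorem*: if a unit $x$ is not a root of unity, then $|\sigma x|\ne1$ for some $\sigma\in G$.

### 2.2 Places and Logarithms

By a *finite place* we mean an embedding $v:\overline{\mathbb Q}\to\mathbb C_p$, with absolute value normalised by $|p|_v=1/p$. On any given number field, one can compute with such an embedding to any desired precision. We write $\infty$ for the fixed complex embedding.

For $v$ finite or $v=\infty$, put
$$\delta_v(\lambda)=\log\max_{\mu\in\Lambda}|\mu|_v-\log|\lambda|_v,\qquad \Lambda_v=\{\lambda\in\Lambda:\delta_v(\lambda)=0\}.$$
The function $\delta_v$ is affine on $\mathbb V$ and non-negative on $\Lambda$. In particular, the *dominant set* $\Lambda_v$ contains every element of $\Lambda$ that lies in its affine hull.

If $v$ is finite and $|\gamma|_v=1$, set $\log_v\gamma=L^{-1}\log v(\gamma^L)$, where $L\geq1$ is chosen with $|\gamma^L-1|_v\le p^{-2}$. This is a homomorphism whose kernel is the group of roots of unity.

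**Theorem 4** (Baker–Brumer). *Let $v$ be finite, and let $\gamma_1,\dots,\gamma_t$ be multiplicatively independent algebraic numbers with $|\gamma_i|_v=1$. Then $1,\log_v\gamma_1,\dots,\log_v\gamma_t$ are linearly independent over $v(\overline{\mathbb Q})$.*

The homogeneous statement is in [7]. The form above is the $p$-adic analytic subgroup theorem [10] applied to $\mathbb G_a\times\mathbb G_m^t$.

We also need a standard consequence of Baker's Archimedean bounds [5]. Here $h$ is the logarithmic Weil height.

**Theorem 5.** *Given $D$ and an algebraic number $x$ with $|x|=1$, one can compute $c$ such that*
$$|x^n-y|\ge\exp\bigl(-c(1+h(y))\log n\bigr)$$
*for all $n\ge2$ and all algebraic $y\ne x^n$ of degree at most $D$.*

The following conjecture is used only in the last assertion of Theorem 2.

**Conjecture 6** (Weak $p$-adic Schanuel [8, Conjecture 3.10]). *If the $p$-adic logarithms of some non-zero algebraic numbers in a finite extension of $\mathbb Q_p$ are linearly independent over $\mathbb Q$, then they are algebraically independent.*

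In [6] this is needed only for numbers in $1+p\mathbb Z_p$, but for a prime $p$ that varies with the input.

## 3 Formal Power-Series Representation of LRBS

Consider an exponential polynomial
$$g(n)=\sum_{\lambda\in\Lambda}Q_\lambda(n)\lambda^n,$$
where $\Lambda\neq\emptyset$ is non-degenerate and each $Q_\lambda\in\overline{\mathbb Q}[X]$ is non-zero. Its *order* is $\sum_\lambda(1+\deg Q_\lambda)$, and it is *simple* if every $Q_\lambda$ is constant. Write $\alpha_\lambda=Q_\lambda(0)$.

Every non-zero non-degenerate LRBS has a computable representation of this form, of the same order, with $\Lambda$ its set of roots. In that case $\Lambda$ is $G$-stable and $Q_{\sigma\lambda}=\sigma Q_\lambda$.

Let $\mathbb S$ be the symmetric algebra of $\mathbb V\otimes\overline{\mathbb Q}$, that is, the polynomial ring over $\overline{\mathbb Q}$ on a basis of $\mathbb V$. Define $\Phi_j(g)\in\mathbb S$ by
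$$\sum_{\lambda\in\Lambda}Q_\lambda(X)\exp([\lambda]X)=\sum_{j\ge0}\Phi_j(g)X^j.\tag{3}$$
Then $\Phi_j(g)$ has degree at most $j$, and it is homogeneous if $g$ is simple.

The series (3) is non-zero because the $[\lambda]$ are distinct. It is annihilated by $\prod_\lambda(d/dX-[\lambda])^{1+\deg Q_\lambda}$. Hence the least index $m(g)$ of a non-zero coefficient is smaller than the order of $g$. We call that coefficient the *leading form* of $g$. We call $g$ *split* if its leading form is a product of polynomials of degree at most 1.

Multiplying $g$ by $n$ or by $\gamma^n$ leaves the leading form unchanged. Taking $\gamma^{-1}\in\Lambda$ shows that the leading form is a polynomial in $\dim\Lambda$ variables, which are classes of quotients of roots.

For $A\subseteq\Lambda$, let $g^A$ be the subsum indexed by $A$. By the *order of $A$* we mean that of $g^A$. Call $A$ *balanced* if $\Phi_0(g^A)=\Phi_1(g^A)=0$. Explicitly, this means that
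$$(\alpha_\lambda)_{\lambda\in A}\text{ is an affine dependency}\quad\text{and}\quad\sum_{\lambda\in A}Q_\lambda'(0)=0.\tag{4}$$
A disjoint union of balanced sets is balanced, and so is the difference of two nested balanced sets.

**Lemma 7.** *Let $A$ be a non-empty balanced set of order $k$.*

1. *We have $k\ge3$ and $k\ne|A|+1$.*
2. *If $k\le4$ and $\dim A\ge2$, then $A$ consists of four coplanar simple roots, no three of which are collinear.*

*Proof.* We have $k>m(g^A)\ge2$. If $k=|A|+1$, then exactly one $Q'_\lambda(0)$ is non-zero, contrary to (4). This proves item 1.

In item 2 we have $|A|\ge3$, so item 1 forces $k=|A|$. Thus $(\alpha_\lambda)$ is a dependency with no zero entry, which gives $|A|=4$ and $\dim A=2$. If three roots were collinear, the fourth would have coefficient zero. ∎

**Lemma 8.** *Suppose that $g$ is not split. Then:*

1. *$\Lambda$ is balanced, $\dim\Lambda\ge2$, and $\Lambda$ is affinely dependent;*
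2. *$g$ has order at least 5;*
3. *if $g$ has order 5, then it is simple and any four of its roots are affinely independent.*

*Proof.* The leading form has degree at least 2. So $m(g)\ge2$, and $\Lambda$ is balanced.

Write $g=n^kg_0$ with $k$ maximal. Then $g_0$ has the same roots and leading form, so (4) also holds for $g_0$, now with a non-zero dependency. Hence $|\Lambda|\ge\dim\Lambda+2$. Polynomials in one variable split over $\overline{\mathbb Q}$, so $\dim\Lambda\ge2$.

If $g_0$ is not simple, then by Lemma 7 its order is at least $|\Lambda|+2\ge6$. If $g_0$ is simple, its leading form is homogeneous. Binary forms split, so in this case $\dim\Lambda\ge3$ and $|\Lambda|\ge5$.

Finally, if $g$ has order 5, then $g=g_0$ is simple and $\dim\Lambda=3$. Up to scaling, $(\alpha_\lambda)$ is then the only dependency on $\Lambda$, and it has no zero entry. This gives item 3. ∎

## 4 Computing the Zeros of an LRS

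Let $\boldsymbol u$ be a non-zero non-degenerate LRBS with set of roots $\Lambda$. An *isolating modulus* for $\boldsymbol u$ is an integer $M\ge1$ such that $u_{Mn}\ne0$ for all $n\ge1$. Nothing is required for negative $n$. This is what allows us to use primes that divide the roots.

Fix a finite place $v$ above $p$ and a root $\lambda_0\in\Lambda_v$. Put
$$g_v(n)=\lambda_0^{-n}u^{\Lambda_v}(n).$$
All roots $\gamma$ of $g_v$ satisfy $|\gamma|_v=1$. Let $b_j\in\mathbb C_p$ be obtained from $\Phi_j(g_v)$ by applying $v$ to the coefficients and substituting $\log_v\gamma$ for $[\gamma]$.

**Proposition 9.** *Some $b_j$ is non-zero. Given $\boldsymbol u$, $v$ and the least such $j$, one can compute an isolating modulus for $\boldsymbol u$.*

*Proof.* Choose $L\ge1$ with $|\gamma^L-1|_v\le p^{-2}$ for all roots $\gamma$ of $g_v$. Then $\gamma^{Ln}=\exp(nL\log_v\gamma)$. As a power series in $n$, the right-hand side has coefficients of absolute value at most 1 that tend to zero. Therefore
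$$g_v(Ln)=\sum_{i\ge0}a_in^i,\qquad a_i=L^ib_i,\qquad |a_i|_v\le H,$$
where $H$ is the largest $v$-adic absolute value of a coefficient of any $Q_\lambda$. By non-degeneracy $g_v(Ln)$ is not identically zero, so $j$ exists.

Since $a_j\ne0$, we can compute $|a_j|_v$ by successive approximation. Choose $k$ with $Hp^{-k}<|a_j|_v$. For every positive multiple $n$ of $p^k$, the term $a_jn^j$ strictly dominates the later terms. Hence
$$|g_v(Ln)|_v=|a_j|_v\,|n|_v^j\ge|a_j|_v\,n^{-j}.$$

Now choose $0<\rho<1$ with $|\lambda/\lambda_0|_v\le\rho$ for all $\lambda\in\Lambda\setminus\Lambda_v$. For $n\ge1$ we have
$$|\lambda_0^{-Ln}u_{Ln}-g_v(Ln)|_v\le H\rho^{Ln}.$$
Compute $N\geq1$ such that $H\rho^{Ln}<|a_j|_v\,n^{-j}$ for all $n\ge N$. Then $M=Lp^kN$ is an isolating modulus. ∎

From now on write $\Psi=\Lambda_\infty$. Let $r$ be the common modulus of the elements of $\Psi$, and put $z=[r]$. Since $\lambda\bar\lambda=r^2$ for $\lambda\in\Psi$,
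$$[\bar\lambda]=2z-[\lambda]\qquad(\lambda\in\Psi).\tag{5}$$
So complex conjugation acts on $\Psi$ as the reflection in the point $z$, and it fixes at most one root. In particular, $\dim\Psi\ge2$ implies $|\Psi|\ge4$.

**Definition 10.** The sequence $\boldsymbol u$ is *tractable* if at least one of the following holds:

- **(T1)** $u^{\Lambda_v}$ is split for some finite place $v$;
- **(T2)** $\dim\Psi\le1$;
- **(T3)** $\Psi$ consists of four simple roots whose coefficients $\alpha_\lambda$ have equal modulus.

These conditions are decidable. Indeed, $\Lambda_v=\Lambda$ except above a computable finite set of primes, and polynomials over $\overline{\mathbb Q}$ can be factored effectively.

**Proposition 11.** *One can compute an isolating modulus for every tractable $\boldsymbol u$.*

*Proof.* Suppose that (T1) holds at $v$. Then $b_j=0$ for $j<m(g_v)$. Theorem 4, applied to each factor of the leading form, gives $b_{m(g_v)}\ne0$. So Proposition 9 applies.

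For the other two cases we use the following claim. If the roots of $g$ are collinear and all have modulus $r$, then for some computable $c$,
$$|g(n)|\ge r^n\exp(-c\log^2n)\tag{6}$$
for all $n$ beyond a computable threshold.

The claim is clear if there is only one root. Otherwise the quotients of the roots generate a group of rank one. We can therefore write the roots as $\lambda=\lambda_0\zeta_\lambda x^{k_\lambda}$. Here the $\zeta_\lambda$ are roots of unity, the $k_\lambda\ge0$ are distinct integers, and $x$ has modulus 1 and is not a root of unity. Thus
$$g(n)=\lambda_0^nP_n(x^n),\qquad P_n(Y)=\sum_\lambda\zeta_\lambda^nQ_\lambda(n)Y^{k_\lambda}.$$
For large $n$, the leading coefficient of $P_n$ is bounded away from zero, and the roots of $P_n$ have bounded degree and height $O(\log n)$. Since $h(x^n)=nh(x)$ with $h(x)>0$, none of these roots equals $x^n$ once $n$ is large. All these bounds are effective. Applying Theorem 5 to each linear factor of $P_n$ proves (6).

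Under (T2), the bound (6) applies directly to $u^\Psi$. Under (T3), write $\Psi=\{\lambda,\bar\lambda,\mu,\bar\mu\}$, with coefficients $\alpha,\bar\alpha,\beta,\bar\beta$. Since $\alpha\bar\alpha=\beta\bar\beta$ and $\lambda\bar\lambda=\mu\bar\mu$,
$$u^\Psi(n)=\alpha^{-1}\lambda^{-n}(\alpha\lambda^n+\beta\mu^n)(\alpha\lambda^n+\bar\beta\bar\mu^n).$$
Applying (6) to the two binomials gives a bound of the same form for $u^\Psi$.

In both cases the remaining terms of $u_n$ are effectively $O(r_1^n)$ for some $r_1<r$. So we can compute $M$ with $u_n\ne0$ for all $n\ge M$. ∎

The next step is a one-sided version of the recursion in [6].

**Proposition 12.** *Suppose that we can compute isolating moduli for all the subsequences $\langle u_{an+b}\rangle$ with $a\ge1$ and $b\in\mathbb Z$. Then we can compute all non-negative zeros of $\boldsymbol u$, using Bi-Skolem queries about these subsequences.*

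*Proof.* We process progressions $P=a\mathbb Z+b$, starting with $P=\mathbb Z$. Ask the oracle whether $\boldsymbol u$ has a zero in $P$, and stop if it has none. Otherwise find a zero $n_0\in P$ by search, and compute an isolating modulus $M$ for $\langle u_{an+n_0}\rangle$.

No zero in $aM\mathbb Z+n_0$ exceeds $n_0$, so a finite check finds all non-negative zeros in that progression. Now process the other $M-1$ progressions of modulus $aM$ inside $P$. Each contains fewer zeros than $P$. Since $\boldsymbol u$ has finitely many zeros, the recursion terminates. ∎

The subsequence $\langle u_{an+b}\rangle$ is again non-degenerate. Its roots are the $\lambda^a$, with unchanged multiplicities. So its configuration of roots in $\mathbb V$ is that of $\boldsymbol u$ scaled by $a$.

*Proof of Theorem 2.* In item 1 and in the last assertion, we first split the input into zero and non-degenerate subsequences. By Proposition 12, it suffices in every case to compute isolating moduli.

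*Item 1.* Choose $\gamma_1,\dots,\gamma_t\in\Gamma$ whose classes form a basis for the span of $\Gamma$ in $\mathbb V$. Choose a finite place $v_0$ with $|\gamma_i|_{v_0}=1$ for all $i$. By Hilbert's basis theorem, the ideal
$$I=\{P\in\overline{\mathbb Q}[X_1,\dots,X_t]:(v_0P)(\log_{v_0}\gamma_1,\dots,\log_{v_0}\gamma_t)=0\}$$
has a finite generating set. Let $\mathbb K$ be a number field containing the $\gamma_i$ and the coefficients of these generators. We build into the algorithm the $\gamma_i$, the generators, and the restriction of $v_0$ to $\mathbb K$.

Given $\boldsymbol u$, take any place $v$ extending this restriction. Then $v=v_0\circ\sigma$ for some $\sigma$ fixing $\mathbb K$, so $v$ defines the same ideal $I$. Express each $\Phi_j(g_v)$ as a polynomial in the $[\gamma_i]$. We have $b_j=0$ exactly when this polynomial lies in $I$, and ideal membership is decidable. Hence we can find the least $j$ with $b_j\ne0$ and apply Proposition 9.

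*Item 2.* Let $q$ be the degree. Some element of $G$ permutes the roots $\lambda_1,\dots,\lambda_q$ in a single cycle. The rational vectors $(k_i)$ with $\sum k_i=0$ form an irreducible module for this cycle, isomorphic to $\mathbb Q(\zeta_q)$. Those with $\sum k_i[\lambda_i]=0$ form a submodule.

If this submodule is the whole module, then all the $[\lambda_i]$ coincide, and $\boldsymbol u$ splits into subsequences of order at most 1. Otherwise it is zero, and the roots are affinely independent. Then $\boldsymbol u$ and all its subsequences are split by Lemma 8, so they satisfy (T1).

*Item 3.* Let $v$ lie above the given prime. Modulo that prime, zero is a root of the characteristic polynomial of multiplicity 1 or 2. So $\Lambda\setminus\Lambda_v$ has order 1 or 2, and by Lemma 7 it is not balanced. Hence one of $\Lambda$ and $\Lambda_v$ is not balanced, and (T1) holds by Lemma 8. The order of $\Lambda\setminus\Lambda_v$ is the same for every subsequence, so the argument applies to them too.

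*Last assertion.* Take $v$ above the given prime $p$, whether or not it divides any root. Conjecture 6 gives $b_{m(g_v)}\ne0$, and Proposition 9 applies. ∎

## 5 Hard Cases up to Order 9

**Theorem 13.** *Let $\boldsymbol u$ be a non-zero non-degenerate LRBS of order at most 9 that is not tractable. Then $\boldsymbol u$ is simple of order 8 or 9, and all quotients of its roots are units. If its order is 8, then it is of Salem type.*

We use the following lemma, which is proved in Appendix A.

**Lemma 14.** *Let $B$ be a non-degenerate $G$-stable set of at most eight algebraic numbers, all of whose quotients are units. Suppose that $\dim B_\infty\ge2$. Then $|B|=8$, the set $B_\infty$ is a parallelogram, and one of the following holds:*

- *(a) every affine dependency on $B$ restricts to an affine dependency on $B_\infty$;*
- *(b) for some $N\ge1$, the $N$-th powers of the elements of $B$ have the form (2).*

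*Proof of Theorem 13.* For finite $v$, put $C_v=\Lambda\setminus\Lambda_v$. These sets are permuted by $G$. Since (T1) fails, Lemma 8 shows that every $\Lambda_v$ is balanced and has order at least 5. This includes $\Lambda$ itself. Hence
$$\text{every } C_v \text{ is balanced and has order at most }4.\tag{7}$$

Since (T2) fails, $\dim\Psi\ge2$. If $|\Psi|=4$, then $\Psi$ is a parallelogram by (5), and its dependencies are the multiples of $(1,1,-1,-1)$. As (T3) fails, it follows that
$$\Psi\text{ is not a balanced set of four simple roots.}\tag{8}$$

Suppose that some $C_v$ is non-empty. Steps 1–3 derive a contradiction.

**Step 1: covering $\Psi$.** Let $B$ be the set of roots that lie in no $C_v$. It is $G$-stable, its quotients are units, and $|B|\le 9-3$. By Lemma 14, $\Psi\not\subseteq B$. So we can fix $v$ such that $C=C_v$ meets $\Psi$.

By (5), the sum $\delta_v(\lambda)+\delta_v(\bar\lambda)$ is constant on $\Psi$, and therefore positive throughout $\Psi$. Writing $\overline C$ for the complex conjugate of $C$, we obtain
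$$\Psi\subseteq C\cup\overline C,\qquad|\Psi\cap C|\ge2.$$
If $C=\overline C$, then $\Psi\subseteq C$, and Lemma 7(2) contradicts (8). Thus $C\ne\overline C$.

**Step 2: the case $\dim C=1$.** Two points of $C$ lie in $\Psi$, so all of them do. Hence $\Psi=C\cup\overline C$. By (5), the sets $C$ and $\overline C$ lie on parallel lines, and these lines are distinct because $\dim\Psi\ge2$. So $\Psi$ is balanced, and hence so is $E=\Lambda\setminus\Psi$.

If $E$ were empty, then $\Lambda_v=\overline C$ would be collinear, contrary to Lemma 8. Therefore $C$, $\overline C$ and $E$ each have order exactly 3. By Lemma 7(1), each of $C$ and $\overline C$ consists of three simple roots. Let $x$ be the quotient of two distinct roots in $C$.

Suppose that $x$ is not a unit, so that $|x|_w\ne1$ for some finite $w$. Then $\delta_w$ is injective on each of the two lines. So $C_w$ contains at least two roots from each line, and by (7) it consists of exactly four such roots. But then $\Psi\setminus C_w$ is balanced of order 2, contrary to Lemma 7.

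Suppose instead that $x$ is a unit, and choose $\sigma\in G$ with $|\sigma x|\ne1$. Then $\sigma C$ has at most one point in $\Psi$. Also $\sigma C=C_w$ for some $w$. If it had one point in $\Psi$, then $\delta_w$ would vanish at exactly two of three collinear points, which is impossible. Hence $\sigma C=E$. The same argument gives $\sigma\overline C=E$, contradicting $C\ne\overline C$.

**Step 3: the case $\dim C\ge2$.** By Lemma 7, $C$ consists of four coplanar simple roots with no three collinear. By Lemma 8, $\boldsymbol u$ is then simple of order 9, and for every finite $w$,
$$|C_w|=4\ \Longrightarrow\ \text{any four roots in }\Lambda_w\text{ are affinely independent.}\tag{9}$$

We first show that $|C\cap\overline C|=2$. By (9), the coplanar set $\overline C$ is not contained in $\Lambda_v$, so it meets $C$. Write $\overline C=C_{v'}$. The affine function $\delta_{v'}$ is not identically zero on $C$, so it vanishes at no more than two points of $C$. Thus $|C\cap\overline C|\ge2$. Subtracting the dependencies on $C$ and $\overline C$ gives a dependency whose support is their symmetric difference. This support is non-empty, so it has at least three elements. Thus $|C\cap\overline C|\le2$.

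Partition $\Lambda$ into three pairs and a triple:
$$P_0=C\cap\overline C,\quad P_1=C\setminus P_0,\quad P_2=\overline{P_1},\quad P_3=\Lambda\setminus(C\cup\overline C).$$
For an affine function $\delta$, put $S_i(\delta)=\sum_{\lambda\in P_i}\alpha_\lambda\delta(\lambda)$. Since $C$, $\overline C$ and $\Lambda$ are balanced,
$$S_1=S_2=-S_0=-S_3.\tag{10}$$
No $\alpha_\lambda$ is zero, so (10) has the following consequence.

> $(*)$ If $\delta$ vanishes on one of $P_0,\dots,P_3$, then in each of the pairs $P_0,P_1,P_2$ it vanishes at both points or at neither.

The set $\Psi\subseteq P_0\cup P_1\cup P_2$ has at least four elements, so it contains one of the pairs. By $(*)$ applied to $\delta_\infty$, it is a union of at least two pairs. Being stable under conjugation, it contains $P_1\cup P_2$.

Write $P_1=\{\lambda,\mu\}$. The set $P_1\cup P_2$ is not collinear, because $\delta_v$ vanishes on $P_2$ but not on $P_1$. By (5), the vectors $[\lambda]-z$ and $[\mu]-z$ are therefore linearly independent. For any affine $\delta$ with $\delta(z)=0$, the equation $S_1(\delta)=S_2(\delta)$ reads
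$$(\alpha_\lambda+\bar\alpha_\lambda)\delta(\lambda)+(\alpha_\mu+\bar\alpha_\mu)\delta(\mu)=0.$$
Hence $\alpha_\lambda$ and $\alpha_\mu$ are purely imaginary. On the other hand, $S_1(1)=S_2(1)$ says that their sum is real. So $\alpha_\mu=-\alpha_\lambda$.

If $\Psi=P_1\cup P_2$, this gives (T3). We must therefore have $\Psi=P_0\cup P_1\cup P_2$.

Put $x=\lambda/\mu$. We have $S_1(\delta)=\alpha_\lambda(\delta(\lambda)-\delta(\mu))$ for all $\delta$. So (10) shows that the two points of each pair differ by a non-zero multiple of $[x]$. The pair $P_0$ is stable under conjugation and hence has midpoint $z$. It follows that $\Psi$ lies in the plane through $z$, $[\lambda]$ and $[\mu]$.

Suppose that $x$ is not a unit, and take a finite $w$ with $|x|_w\ne1$. By (10), all four sums $S_i(\delta_w)$ are non-zero. So $C_w$ meets each $P_i$, and by (7) it does so in exactly one point. The other three points of $\Psi$ lie in $\Lambda_w$. They are collinear, since $\delta_w$ is non-constant on the plane of $\Psi$. This contradicts (9).

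Suppose instead that $x$ is a unit, and choose $\sigma$ with $|\sigma x|\ne1$. Each of $\sigma P_0,\sigma P_1,\sigma P_2$ has at most one point in $\Psi$, and so at least one in $P_3$. Thus $\sigma\Psi$ consists of $P_3$ and exactly three points of $\Psi$. But $(*)$, applied to $\delta_\infty\circ\sigma^{-1}$, shows that $|\sigma\Psi\cap\Psi|$ is even. This is again a contradiction.

**Step 4: conclusion.** Every $C_v$ is empty, so all quotients of roots are units. By Lemma 14, $|\Lambda|\ge8$. Since $\Lambda$ is balanced and has order at most 9, Lemma 7(1) shows that $\boldsymbol u$ is simple. If the order is 8, then (8) rules out alternative (a) of Lemma 14, so $\boldsymbol u$ is of Salem type. ∎

*Proof of Theorem 1 and Corollary 3.* In item 1, first split the input into zero and non-degenerate subsequences. For non-degenerate sequences, each of the three classes is closed under passing to $\langle u_{an+b}\rangle$. By Theorem 13, all these subsequences are tractable. Propositions 11 and 12 now give Theorem 1.

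If the input is simple, then every oracle query in Theorems 1 and 2 concerns a simple LRBS. The Skolem Conjecture makes these queries decidable, which gives Corollary 3. ∎

## 6 Examples and Limits of the Method

**Example 15.** Let $\omega_1=\frac{2+i}{2-i}$, $\omega_2=\frac{3+2i}{3-2i}$ and $\omega_3=\frac{4+i}{4-i}$. Put $x_j=\omega_1\omega_2\omega_3/\omega_j^2$, and consider the order-6 sequence
$$u_n=(x_1^n+x_1^{-n})+(x_2^n+x_2^{-n})-2(x_3^n+x_3^{-n}).$$
Its leading form $[x_1]^2+[x_2]^2-2[x_3]^2$ is irreducible, so Theorem 4 does not apply at the primes used in [6]. At a suitable place above 5, however, the dominant sum is $x_1^{-n}+x_2^n-2x_3^n$. Its leading form is linear, so (T1) holds.

The next two examples show that the bounds on the order in Theorem 13 are sharp.

**Example 16.** Let $\tau_i^{\pm1}$ be the conjugates of a Salem number of degree 6. The $\tau_i$ are multiplicatively independent: in any relation, conjugate $\tau_i$ to $\tau_1$ and take absolute values. Put
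$$\Delta_i=\tau_i-\tau_i^{-1},\qquad U_i=(\tau_i^n-\tau_i^{-n})/\Delta_i,\qquad V_i=\tau_i^n+\tau_i^{-n}.$$
Then $u_n=V_1U_2U_3+U_1V_2U_3+U_1U_2V_3$ is rational. Its roots are the eight units $\tau_1^{\pm1}\tau_2^{\pm1}\tau_3^{\pm1}$, and its leading form is a non-zero multiple of the irreducible quadratic
$$\Delta_1[\tau_2][\tau_3]+\Delta_2[\tau_1][\tau_3]+\Delta_3[\tau_1][\tau_2].$$
The set $\Psi$ is a parallelogram. Its coefficients have moduli proportional to $|\Delta_1\pm\Delta_2\pm\Delta_3|$. These are not all equal, because $\Delta_1$ is real while $\Delta_2$ and $\Delta_3$ are non-zero and purely imaginary. So $\boldsymbol u$ has order 8 and is not tractable.

**Example 17.** Let $\varepsilon_1,\dots,\varepsilon_4$ be the roots of $X^4-X-1$. They are units, and since the Galois group is $S_4$, their classes span a space of dimension 3. With $x=(3+4i)/5$ and $y=(5+12i)/13$, put
$$u_n=\Bigl(\sum_j\varepsilon_j^n-4\Bigr)+65^{2n}(x^n+x^{-n}+2y^n+2y^{-n}-6).$$
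The leading form of the dominant sum is a quadratic form of rank 3 above 5 and 13, and of rank 5 at every other finite place. Moreover $|\Psi|=5$ and $\dim\Psi=2$. So $\boldsymbol u$ has order 10 and is not tractable, although its root quotients are not all units.

**Remark 18.** By Proposition 9, the reduction would hold for all LRS if every leading form had a non-zero value at some finite place where all the roots are units. One would simply search over all places and precisions in parallel. We have not been able to prove this non-vanishing. For the family in Example 16, it says that $\sum_i\Delta_i/\log_v\tau_i\ne0$ for some $v$, a problem of four-exponentials type.

## A Sets of at Most Eight Roots with Unit Quotients

*Proof of Lemma 14.* Put $\Psi=B_\infty$ and $k=|\Psi|\ge4$. Call the sets $\sigma\Psi$, for $\sigma\in G$, *faces*. A face $F=\sigma\Psi$ is the zero set in $B$ of the affine function $\delta_F=\delta_\infty\circ\sigma^{-1}$, which is non-negative on $B$. If $c$ denotes complex conjugation, then $c_F=\sigma c\sigma^{-1}$ acts on $F$ as the reflection in its centre. Kronecker's theorem gives the following.

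> (K) For every non-zero $e$ in the span of the differences of points of $B$, some $\delta_\infty\circ\sigma^{-1}$ is non-constant in the direction $e$.

In particular, there are at least two faces.

**The faces are parallelograms.** Let $F\ne F'$ be faces. Then $F'$ cannot contain both a point $a\in F$ and its reflection $c_Fa$. Otherwise $\delta_{F'}$ would vanish at the centre of $F$, hence on all of $F$, forcing $F=F'$.

It follows that $|F\cap F'|\le k/2$. It also follows that if $F'$ meets $F$, then $c_FF'$ is a face different from $F'$, with equally many points outside $F$.

Since $|B|\le8$, we get $k\le5$. If $k=5$, then $F'$ meets $F$ and contains all three points outside $F$. So does $c_FF'$, and these two faces share too many points. Hence $k=4$, and every face is a parallelogram.

If $|F\cap F'|=1$, then $F'$ and $c_FF'$ each contain three of the at most four points outside $F$, so they share two points. Thus either the faces are pairwise disjoint, or some two faces share two points. In the latter case those two points form a side of both faces.

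**Case 1: the faces are pairwise disjoint.** There are then exactly two faces $\Psi,\Psi'$, and they partition $B$. Let $z,z'$ be their centres and $D,D'$ their direction spaces. By (K), $D\cap D'=0$.

We claim that $z-z'\notin D\oplus D'$. Suppose that $z-z'=y+y'$ with $y\in D$ and $y'\in D'$. An element of $G$ that preserves both faces fixes $y$ and $y'$. An element that swaps the faces sends $y$ to $-y'$ and $y'$ to $-y$. So $y-y'$ is fixed by $G$. It is the class of a unit, and taking norms shows that it is zero. Hence $y=y'=0$ and $z=z'$. This is impossible, since $\delta_\infty(z')>0=\delta_\infty(z)$.

Now let $(\alpha_a)$ be an affine dependency on $B$. Then
$$\sum_{a\in\Psi}\alpha_a(a-z)+\sum_{a\in\Psi'}\alpha_a(a-z')+\Bigl(\sum_{a\in\Psi}\alpha_a\Bigr)(z-z')=0.$$
By the claim, the three terms vanish separately. This gives alternative (a).

**Case 2: two faces $F,F'$ share a side $\{a,a+e\}$.** By (K), and after replacing $e$ by $-e$ if necessary, there is a face $F''$ for which $\delta_{F''}$ strictly increases in the direction $e$.

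Call a side $\{b,b+e\}$ of any face a *rung*, and call $b$ its *foot*. The only point of a rung that can lie in $F''$ is its foot. A face contains every point of $B$ in its plane, so the line through a rung contains no third point of $B$. Hence distinct rungs are disjoint. The faces $F$ and $F'$ supply three rungs, so there are three or four in all.

Suppose that there are exactly three. Both $c_F$ and $c_{F'}$ send $e$ to $-e$, and they induce different transpositions of the rungs. So $\pi=(c_Fc_{F'})^2$ permutes the three feet cyclically and fixes each of the at most two points that lie on no rung.

- If $F''$ contains all three feet, then $\pi$ is an affine symmetry of $F''$ that fixes exactly one vertex. This is impossible, since it must also fix the opposite vertex.
- Otherwise $F''$ consists of two feet and two points on no rung. Then $F''$ and $\pi F''$ are distinct faces with three common points, which is also impossible.

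So there are four rungs, and $F''$ consists of their feet. Thus $B=F''\cup(F''+e)$ is the vertex set of a three-dimensional parallelepiped, of which $\Psi$ is a facet. Write
$$B=\{b+\epsilon_1e_1+\epsilon_2e_2+\epsilon_3e_3:\epsilon_i\in\{0,1\}\},$$
with $\Psi$ given by $\epsilon_1=1$. Let $x_i$ be the quotient of the elements of $B$ with classes $b+e_i$ and $b$. Then $|x_1|>1$ and $|x_2|=|x_3|=1$.

The group $G$ acts on $B$ by affine symmetries, so it permutes the six vectors $\pm e_i$. By (K), each of $e_2$ and $e_3$ is conjugate to $e_1$ or $-e_1$. Also $ce_2=-e_2$. Hence the action on these six vectors is transitive.

Let $w$ be the number of roots of unity in the Galois field $\mathbb Q(B)$. Put $N=2w$ and $\tau_i=x_i^N$. The six units $\tau_i^{\pm1}$ then form a complete set of conjugates. Since $ce_1=e_1$, the number $x_1^w$ is real, and so $\tau_1>1$. Therefore $\tau_1$ is a Salem number of degree 6, and the $N$-th powers of the elements of $B$ have the form (2). This gives alternative (b). ∎
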